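\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\n}{{\bf n}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Convergence of the Viscosity Method for Transonic Flow]
{A Short Proof of Convergence of the Vanishing Viscosity Method
for Transonic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chen, Slemrod, and Wang that,
for $\gamma\in[1,3)$, viscous approximations of steady planar potential
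flow which avoid stagnation and have bounded flow angles converge, along
a subsequence, to an entropy solution. The Young measure is reduced by
the Pl\"ucker identity for four entropy pairs: two exponential pairs and
their derivatives with respect to the exponent. The determinants that
matter are positive by an exact formula, valid in the subsonic and
supersonic regions alike. The argument holds up to cavitation, so that
invariant regions are not required.
\end{abstract}
\maketitle

\section{Introduction}

Morawetz \cite{Mor85,Mor95} proposed to construct steady transonic flows
with shocks by compensated compactness. She showed that approximate
solutions with compact entropy dissipation converge strongly if their
flow angles are bounded and their speeds avoid both stagnation and
cavitation. Chen-Slemrod-Wang \cite{CSW} designed a viscous problem for
this program and obtained, for $1\le\gamma<3$, a convergence theorem with
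no hypothesis on cavitation. Their proof has two large parts. First,
families of invariant regions are used to keep the speed below the
cavitation speed. Second, the Young measure is reduced by Morawetz's
argument. This shows that the support lies on one side of the sonic
circle, and then treats the two sides separately, the supersonic one by
an adaptation of the theory of DiPerna \cite{DiPerna}. More recently,
Chen-Giron-Schulz \cite{CGS} have allowed cavitation in supersonic flow
with $\gamma=3$, by an analysis of singular entropy kernels. See
\cite{Chen} for a survey.

Our aim is to prove the convergence theorem of \cite{CSW} without either
of these parts. The commutation relation says that the averaged
determinants $[ij]=\langle\nu,X_i\wedge X_j\rangle$ of entropy pairs are
themselves determinants of vectors in the plane. Hence
\begin{equation}\label{plucker}
[12][34]=[13][24]-[14][23].
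\end{equation}
We let $X_1$ and $X_3$ be pairs that grow exponentially in opposite
directions, and let $X_2$ and $X_4$ be essentially their derivatives with
respect to the exponent. The exponentials cancel on the right side of
\eqref{plucker}. On the left side the integrands are positive, and the
growth rate measures the oscillation of a Riemann invariant on the
support of $\nu$. That oscillation must therefore vanish. Only
exponential rates enter, so the sonic circle and the vacuum call for no
asymptotic expansions. From the literature we use only Young measures,
the div-curl lemma, Murat's lemma, and, when $\gamma=1$, Hopf's maximum
principle.

Several ingredients are borrowed, although all are derived below.
Exponential entropies are due to Lax \cite{Lax}, and their use on Young
measures to DiPerna \cite{DiPerna}; ours are the separated
Loewner-Morawetz pairs of \cite{Mor85,Mor95,CSW}. Identity
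\eqref{plucker} is a relative of the three-entropy identities in
\cite{LPS,CL}, and the sign in Lemma \ref{lower} comes from Sonin's
classical monotone quantity for second-order equations. The last step of
Theorem \ref{reduction} is the monotonicity argument of \cite{CDSW}. The
dissipation estimate by the entropy of Osher-Hafez-Whitlow \cite{OHW}, and
the differential inequality in Lemma \ref{isothermal}, follow \cite{CSW}.
What we believe to be new is the pairing of an entropy with its
derivative in the exponent, and its use in \eqref{plucker} across the
change of type and up to the vacuum.

The result proved is Theorem 9.1 of \cite{CSW}; numbers refer to the arXiv
version. In that version the bound on the flow angle is missing from the
statement of the theorem, but it is a hypothesis of Proposition 8.1, on
which the proof rests. It is explicit in the published version (see its
abstract, and \cite[Section 4]{Chen}), and we assume it too; see Remark
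\ref{angle}. The theorem concerns a given sequence of viscous solutions.
The separate assertions of \cite{CSW} on their existence and on a uniform
distance from cavitation are neither used nor reproved here.

Six sections follow. In Section 2, we write the equations in terms of the
logarithm of the speed. In Section 3, we state the viscous problem and
bound the speed. In Section 4, we estimate the exponential entropy pairs,
and in Section 5 we use them to reduce the Young measure. In Section 6,
we estimate the entropy dissipation. The convergence theorem is stated and
proved in Section 7.

\section{Flow Equations in the Logarithmic Phase Plane}

Let $1\le\gamma<3$. We write $w=(u,v)=q(\cos\theta,\sin\theta)$ for the
velocity, $w^\perp=(-v,u)$, and $X\wedge Y=\det(X,Y)$ for $X,Y\in\R^2$.
The equations of steady potential flow are $R_1=R_2=0$, where
$$
R_1:=\curl w=v_x-u_y,\qquad R_2:=\dv(\rho w).
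$$
The sound speed $c$ and the density $\rho$ are given by
$$
c^2=1-\tfrac{\gamma-1}2q^2,\qquad
\rho=c^{2/(\gamma-1)}\ \ (\gamma>1),\qquad
\rho=e^{-q^2/2}\ \ (\gamma=1).
$$
The Mach number $M=q/c$ equals one at $q_{cr}=\sqrt{2/(\gamma+1)}$. The
density vanishes at $q_{cav}=\sqrt{2/(\gamma-1)}$, which is infinite if
$\gamma=1$. Set
$$
t=\log\frac q{q_{cr}},\qquad m=M^2-1,\qquad k=\frac m{\rho^2},\qquad
W(t)=\int_0^t\sqrt{\max(m,0)}\,d\xi .
$$
Thus $W=0$ in the subsonic region $t<0$, while $W\pm\theta$ are the
Riemann invariants in the supersonic region $t>0$. With a prime for
$d/dt$, we have $\rho'=-M^2\rho$ and $m'=2M^2+(\gamma-1)M^4$, whence
\begin{equation}\label{k}
k'=(\gamma+1)\frac{M^4}{\rho^2}>0
\end{equation}
in both regions. Since $dw=w\,dt+w^\perp d\theta$, a smooth field with
$0<q<q_{cav}$ satisfies
\begin{equation}\label{polar}
\begin{aligned}
\dv w&=w\cdot\nabla t+w^\perp\cdot\nabla\theta,\\
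R_1=-\dv w^\perp&=w\cdot\nabla\theta-w^\perp\cdot\nabla t,\\
R_2/\rho&=w^\perp\cdot\nabla\theta-m\,w\cdot\nabla t .
\end{aligned}
\end{equation}

\section{The Viscous Problem and $L^\infty$ Bounds}

Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz domain. Its
boundary consists of the obstacle $\partial\Omega_1$, which is relatively
open and of class $C^2$, and the remaining far field part
$\partial\Omega_2$, which contains an arc. Let $\n$ be the unit normal
pointing into $\Omega$, and let $\Omega_\delta$ be the set of points of
$\Omega$ at distance at least $\delta$ from $\partial\Omega_1$. The
viscous problem (5.1)--(5.2) of \cite{CSW} is
\begin{equation}\label{visc}
R_1=\e\dv(\sigma_1\nabla\theta),\qquad
R_2=\e\dv(\sigma_2\nabla\rho)=-\e\dv(\sigma_2\rho M^2\nabla t),
\end{equation}
with
\begin{equation}\label{bc}
\begin{cases}
\nabla\theta\cdot\n=0,\quad
\e\sigma_2\nabla\rho\cdot\n=-|\rho w\cdot\n| &\text{on }\partial\Omega_1,\\
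(q,\theta)=(q_\infty,\theta_\infty) &\text{on }\partial\Omega_2,
\end{cases}
\end{equation}
for constants $q_\infty<q_{cav}$ and $\theta_\infty$. The coefficients
$\sigma_1,\sigma_2$ are smooth, bounded, positive functions of
$\rho\in(0,1]$ such that
$$
\sigma_1=1,\qquad \sigma_2=1-M^{-2}\qquad\text{for }q\ge\sqrt2\,q_{cr}.
$$
In particular, they have a positive lower bound.

Throughout, $(\rho^\e,\theta^\e)\in C^2(\Omega)\cap C^1(\overline\Omega)$,
with $0<\rho^\e\le1$ and $\e\to0$, is a sequence of classical solutions of
\eqref{visc}--\eqref{bc} such that
\begin{equation}\label{hyp}
q^\e\ge\alpha(\delta)>0\ \text{ in }\Omega_\delta\ \text{ for each }\delta>0,
\qquad |\theta^\e|\le\Theta\ \text{ in }\Omega,
\end{equation}
with $\alpha(\delta)$ and $\Theta$ independent of $\e$. This forces
$q_\infty>0$. We omit the index $\e$ in computations. For $\gamma>1$, the
speed is bounded by $q_{cav}$, and we need nothing better.

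\begin{lemma}\label{isothermal}
If $\gamma=1$, then $q^\e$ is bounded in $\Omega$ uniformly in $\e$.
\end{lemma}

\begin{proof}
Let $Z=W+\theta$, and let $W_0$ be the value of $W$ at the speed
$q_0=\max(\sqrt2,q_\infty)$. Where $q>q_0$, we have
$R_1=\e\Delta\theta$ and $R_2=-\e\dv(N\nabla W)$ with $N=\rho\sqrt m$.
There $N^2=e^{-q^2}(q^2-1)$ decreases in $q$, so
$\nabla N\cdot\nabla W\le0$. By \eqref{polar},
$$
\e\Delta Z\ge R_1-\frac{R_2}N=\Big(w-\frac{w^\perp}{\sqrt m}\Big)\cdot\nabla Z
\qquad\text{where }q>q_0 .
$$
Suppose that $\max_{\overline\Omega}Z>W_0+\Theta$. Then $q>q_0$ at every
maximum point, so none lies on $\partial\Omega_2$. None lies in $\Omega$
either, since the strong maximum principle would make $Z$ constant. At a
maximum point on $\partial\Omega_1$, Hopf's boundary lemma
\cite[Section 3.2]{GT} gives $\nabla Z\cdot\n<0$, whereas \eqref{bc} gives
$\nabla Z\cdot\n=W'\,\nabla t\cdot\n\ge0$. Hence $Z\le W_0+\Theta$ and
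$W\le W_0+2\Theta$. Since $W\to\infty$ as $q\to\infty$, the lemma follows.
\end{proof}

For $\gamma=1$, fix $T>0$ with $t^\e<T$ for all $\e$. For $\gamma>1$, let
$T=\log(q_{cav}/q_{cr})$; then $M=O((T-t)^{-1/2})$. In both cases
\begin{equation}\label{int}
W(T)\le\int_0^TM\,dt<\infty .
\end{equation}
On each $\Omega_\delta$, the functions $(t^\e,\theta^\e)$ take their
values in a fixed rectangle
$$
\K=[t_0,T]\times[-\Theta,\Theta],\qquad t_0=t_0(\delta)<0 .
$$
Constants below may depend on $\K$. Note that $M\ge M(t_0)>0$ on $\K$.

\section{Exponential Entropy Pairs}

For a parameter $\lambda$, consider the vector fields
\begin{equation}\label{Q}
Q=e^{\lambda\theta}\big(h(t)\,w^\perp-g(t)\,w\big),\qquad\text{where}\quad
h'=\lambda g,\quad g'=\lambda mh-M^2g .
\end{equation}
The functions $a=h+\lambda g$ and $b=\lambda h-g$ satisfy
\begin{equation}\label{ab}
a'=\lambda mb,\qquad b'=\lambda a-M^2b,\qquad
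(1+\lambda^2)(h,g)=(a+\lambda b,\ \lambda a-b).
\end{equation}
From \eqref{polar} and $g'+g=mb$, we obtain
\begin{equation}\label{divQ}
\dv Q=e^{\lambda\theta}\big(-aR_1+b\,R_2/\rho\big).
\end{equation}
Thus $Q$ is an entropy pair. The pairs $w^\perp$ and $\rho w$ arise for
$\lambda=0$. We need one upper bound and one lower bound.

\begin{lemma}\label{upper}
Fix $\tau\in[0,T)$ and initial data $(h,g)(\tau)$ independent of
$\lambda$. For every $\eta>0$, there is $C$ such that, for $t_0\le t<T$
and $|\operatorname{Im}\lambda|<\frac12$,
\begin{equation}\label{up}
|a|+M|b|+|h|+|g|\le C\exp\big(|\lambda|\,(|W(t)-W(\tau)|+\eta)\big).
\end{equation}
Moreover, $h$ and $g$ extend continuously to $t=T$ and are holomorphic in
this strip with values in $C([t_0,T])$. For real $\lambda$, the
derivatives $\partial_\lambda h$ and $\partial_\lambda g$ obey the same
bound.
\end{lemma}

\begin{proof}
Let $\eta\le1$ and $\omega=(|m|+\eta^2)^{1/2}$, so that
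$\eta M\le\omega\le M+2$. By \eqref{ab}, the energy
$E=|a|^2+\omega^2|b|^2$ satisfies, for $t\ne0$,
$$
E'=2\operatorname{Re}\big((\lambda m+\bar\lambda\omega^2)\,\bar ab\big)
+\big(|m|'-2M^2\omega^2\big)|b|^2 .
$$
We have $2|a||b|\le E/\omega$ and
$$
|\lambda m+\bar\lambda\omega^2|\le|\lambda|(m+\omega^2)+\omega^2,
\qquad m+\omega^2\le(2W'+\eta)\,\omega .
$$
So the first term is at most $(|\lambda|(2W'+\eta)+\omega)E$ in absolute
value. The second term is at most $CE$ in absolute value on $[t_0,\tau]$.
On $(\tau,T)$, it is bounded above by $CE$, because
$$
m'-2M^2\omega^2\le m'-2M^2m=4M^2-(3-\gamma)M^4\le4\eta^{-2}\omega^2 .
$$
Gronwall's inequality in both directions from $\tau$, with \eqref{int},
yields
$$
E(t)\le C(1+|\lambda|)^2
\exp\big(|\lambda|\,(2|W(t)-W(\tau)|+\eta(T-t_0))\big).
$$
As $\eta$ is arbitrary, this and \eqref{ab} prove \eqref{up}.

The solution is holomorphic in $\lambda$ on compact intervals where the
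coefficients are regular, and these include $[t_0,T]$ if $\gamma=1$. If
$\gamma>1$, then \eqref{up} gives $|a'|\le CM$ and $|b|\le C/M$, locally
uniformly in $\lambda$. Hence $a$ and $b$ converge as $t\to T$, locally
uniformly in $\lambda$, and
\begin{equation}\label{vac}
b(T)=0\qquad\text{if }\gamma>1 .
\end{equation}
This proves the extension and the holomorphy. The last assertion is
Cauchy's estimate on discs of radius $\frac14$.
\end{proof}

From now on $\lambda$ is real. For $\tau\in[0,T)$, put
$L=1+(T-t_0)k(\tau)$. Let $Q^\tau_\lambda$ and $\widehat Q^\tau_\lambda$ be
the pairs \eqref{Q} with data $(h,g)(\tau)=(1,0)$ and $(0,L\rho(\tau))$,
respectively, and define
$$
P^\tau_\lambda=\partial_\lambda Q^\tau_\lambda+\widehat Q^\tau_\lambda .
$$

\begin{lemma}\label{lower}
We have
$Q^\tau_\lambda\wedge P^\tau_\lambda=q^2e^{2\lambda\theta}J_\lambda(t)$,
where, for every $t\in[t_0,T]$,
\begin{equation}\label{low}
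J_\lambda(t)>0,\qquad
\liminf_{|\lambda|\to\infty}\frac{\log J_\lambda(t)}{2|\lambda|}
\ge|W(t)-W(\tau)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $(h,g)$ and $(\hat h,\hat g)$ be the two solutions just chosen, and
put $\tilde h=\partial_\lambda h+\hat h$ and
$\tilde g=\partial_\lambda g+\hat g$. Then
$$
P^\tau_\lambda=\theta Q^\tau_\lambda
+e^{\lambda\theta}(\tilde h\,w^\perp-\tilde g\,w),
\qquad J_\lambda=h\tilde g-g\tilde h .
$$
In terms of $s=\int_\tau^t\rho\,d\xi$, $p=g/\rho$, and
$\tilde p=\tilde g/\rho$, the equations in \eqref{Q} give
\begin{equation}\label{s}
h_s=\lambda p,\quad p_s=\lambda kh,\qquad
\tilde h_s=\lambda\tilde p+p,\quad \tilde p_s=\lambda k\tilde h+kh .
\end{equation}

\smallskip\noindent{\em Step 1: Growth of $h$.}
For $t\ge0$, we have $h_{ss}=\lambda^2kh$ with $k\ge0$, and
$(h,h_s)=(1,0)$ at $\tau$. So, on $[0,T]$, $h$ is at least $1$ and does not
decrease as $t$ moves away from $\tau$. Consider an $s$-interval of length
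$\ell$ in this range, on one side of $\tau$, on which $k\ge\kappa^2$. By
comparison with constant coefficients, $h$ gains across it a factor of at
least $\cosh(\lambda\kappa\ell)\ge\frac12e^{|\lambda|\kappa\ell}$. Multiply
these factors over a fixed partition, let $|\lambda|\to\infty$, and then
refine the partition. Since $\sqrt k\,ds=dW$, we obtain
\begin{equation}\label{h}
\liminf_{|\lambda|\to\infty}\frac{\log h(t)}{|\lambda|}\ge|W(t)-W(\tau)|
\end{equation}
for $0\le t<T$, and by monotonicity for $t=T$ as well.

\smallskip\noindent{\em Step 2: Points with $\rho>0$.}
By \eqref{s}, the function $\Psi=J_\lambda/\rho=h\tilde p-p\tilde h$
satisfies
$$
\Psi_s=kh^2-p^2,\qquad \Psi_{ss}=k_sh^2 .
$$
At $s=0$, we have $\Psi=L$ and $\Psi_s=k(\tau)$. Since $|s|\le T-t_0$,
Taylor's formula and \eqref{k} give
\begin{equation}\label{taylor}
\Psi(s)\ge1+\int_0^s(s-\xi)\,(k_sh^2)(\xi)\,d\xi\ge1,
\end{equation}
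whatever the sign of $k$. This proves \eqref{low} if $W(t)=W(\tau)$.
Otherwise, take $t_1$ strictly between $\tau$ and $t_+=\max(t,0)$, and
keep only the part of the integral that corresponds to the interval
between $t_1$ and $t_+$. There $h\ge h(t_1)$, so
$J_\lambda(t)\ge h(t_1)^2/C$ with $C$ independent of $\lambda$. Now apply
\eqref{h} at $t_1$, let $t_1\to t_+$, and note that $W(t_+)=W(t)$.

\smallskip\noindent{\em Step 3: The vacuum.}
If $\gamma>1$ and $t=T$, then \eqref{vac} gives $g=\lambda h$ and
$\hat g=\lambda\hat h$ for all $\lambda$. Hence
$\tilde g=\lambda\tilde h+h$ and $J_\lambda(T)=h(T)^2$, so Step 1 applies.
\end{proof}

\section{Reduction of Young Measures by Four Entropy Pairs}

Let $\E$ be the closed linear span in $C(\K;\R^2)$ of the real pairs
\eqref{Q}, $\lambda\in\R$. It contains $P^\tau_\lambda$, because
$\partial_\lambda Q^\tau_\lambda$ is a uniform limit of difference
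quotients by Lemma \ref{upper}.

\begin{theorem}\label{reduction}
Let $\nu$ be a probability measure on $\K$ such that
\begin{equation}\label{comm}
\langle\nu,X\wedge Y\rangle=\langle\nu,X\rangle\wedge\langle\nu,Y\rangle
\qquad\text{for all }X,Y\in\E .
\end{equation}
Then $\nu$ is a Dirac mass.
\end{theorem}

\begin{proof}
Fix a sign, and let $\overline r$ and $\underline r$ be the maximum and
minimum of $r=W\pm\theta$ on the support of $\nu$. For $\tau\in(0,T)$ and
$\lambda>0$, take
$$
X_1=Q^0_{\pm\lambda},\qquad X_2=P^0_{\pm\lambda},\qquad
X_3=Q^\tau_{\mp\lambda},\qquad X_4=P^\tau_{\mp\lambda}.
$$
By \eqref{comm}, the numbers $[ij]=\langle\nu,X_i\wedge X_j\rangle$ are the
$2\times2$ minors of a $2\times4$ matrix. They therefore satisfy
\eqref{plucker}.

Let $\eta>0$. By Lemma \ref{lower}, the function
$e^{-2\lambda(\overline r-\eta)}X_1\wedge X_2$ is positive on $\K$. As
$\lambda\to\infty$, it tends to infinity on $\{r>\overline r-\eta\}$, a set
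of positive measure. The same holds for
$e^{-2\lambda(W(\tau)-\underline r-\eta)}X_3\wedge X_4$ and the set
$\{r<\underline r+\eta\}$, since $|W-W(\tau)|\mp\theta\ge W(\tau)-r$. By
Fatou's lemma, for large $\lambda$,
$$
[12][34]\ge\exp\big(2\lambda\,(\overline r-\underline r+W(\tau)-2\eta)\big).
$$
In the four other determinants, the factors $e^{\lambda\theta}$ and
$e^{-\lambda\theta}$ cancel. Since $W+|W-W(\tau)|\le2W(T)-W(\tau)$, Lemma
\ref{upper} gives
$$
\big|[13][24]-[14][23]\big|
\le C\exp\big(2\lambda\,(2W(T)-W(\tau)+2\eta)\big),
$$
with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ and then
$\eta\to0$, we find
$$
\overline r-\underline r\le2\big(W(T)-W(\tau)\big).
$$
Now let $\tau\to T$. Both $W+\theta$ and $W-\theta$ are constant on the
support of $\nu$, and hence so are $\theta$ and $W$.

If the constant value of $W$ is positive, it determines $t$. Otherwise the
support lies in $\{t\le0\}$, where $\rho q$ is strictly increasing because
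$(\rho q)'=-m\rho q$. As $\theta$ is constant, \eqref{comm} for $\rho w$ and
$w^\perp$ reads
$\langle\nu,\rho q^2\rangle=\langle\nu,\rho q\rangle\langle\nu,q\rangle$,
that is,
$$
\iint(\rho q-\bar\rho\bar q)(q-\bar q)\,
d\nu(t,\theta)\,d\nu(\bar t,\bar\theta)=0 .
$$
The integrand is positive unless $q=\bar q$, so $q$ is constant too.
\end{proof}

\section{Entropy Dissipation and $H^{-1}$ Compactness}

Let $w_\infty$ and $t_\infty$ be the far field values of $w$ and $t$, and
set
$$
Q^*=(\theta-\theta_\infty)\,w^\perp+\beta\,w-(w-w_\infty),\qquad
\beta(t)=\rho(t)\int_{t_\infty}^t\frac{d\xi}{\rho(\xi)} .
$$
Up to a constant vector and constant multiples of $w^\perp$ and $\rho w$,
this is the pair $\theta w^\perp-\rho w\int(m/\rho)\,dt$ of
\cite[Section 7]{CSW}. Since $M\rho/q=\rho^{(3-\gamma)/2}$ decreases in
$t$, we have
$$
0\le M\beta\le e^{T-t_\infty}\int_{t_\infty}^TM\,dt
\qquad\text{for }t_\infty\le t<T .
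$$
Thus $M\beta$ is bounded on $[t_0,T)$, and $Q^*$ extends continuously to
$\K$.

\begin{definition}\label{def}
A bounded measurable field $w$, with $0<q\le q_{cav}$ and with a bounded
measurable angle $\theta$, is an entropy solution in $\Omega$ if, as
distributions,
$$
\curl w=0,\qquad \dv(\rho w)=0,\qquad \dv Q^*\ge0 .
$$
\end{definition}

\begin{remark}
The inequality is printed with the opposite sign in
\cite[Definition 7.1]{CSW}. It is deduced there from identity (8.3), which
gives the sign above; this is also the sign in \cite{CGS}. The boundary
conditions are treated in Theorem \ref{main}(iii).
\end{remark}

By \eqref{polar}, $\dv Q^*=-(\theta-\theta_\infty)R_1+\beta R_2/\rho$. For
solutions of \eqref{visc}, this becomes $\dv(Q^*+G^\e)=D^\e$, where
$$
G^\e=\e\big(\sigma_1(\theta-\theta_\infty)\nabla\theta
+\sigma_2M^2\beta\,\nabla t\big),\qquad
D^\e=\e\big(\sigma_1|\nabla\theta|^2+\sigma_2M^2|\nabla t|^2\big).
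$$
Both $Q^*$ and $G^\e$ vanish on $\partial\Omega_2$. Therefore,
\begin{equation}\label{energy}
\int_\Omega\phi\,D^\e=-\int_\Omega(Q^*+G^\e)\cdot\nabla\phi
\qquad\text{for }\phi\in C_c^\infty(\R^2\setminus\overline{\partial\Omega_1}).
\end{equation}

We shall use Murat's lemma \cite{Mu81} in the following form. On a bounded
open set $U$, a sequence that is bounded in $W^{-1,\infty}$, and is the sum
of a sequence precompact in $H^{-1}$ and one bounded in $L^1$, is
precompact in $H^{-1}_{loc}(U)$.

\begin{proposition}\label{diss}
For each $\delta>0$, $D^\e$ is bounded in $L^1(\Omega_\delta)$, and
$G^\e\to0$ in $L^2(\Omega_\delta)$. In the interior of $\Omega_\delta$, we
have $R_1,R_2\to0$ in $H^{-1}$, and $\dv Q(t^\e,\theta^\e)$ is precompact
in $H^{-1}_{loc}$ for every real pair \eqref{Q}.
\end{proposition}

\begin{proof}
Since $\theta$ and $M\beta$ are bounded, $|G^\e|\le C\sqrt{\e D^\e}$ on each
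$\Omega_\delta$. With $\phi^2$ in place of $\phi$, \eqref{energy} gives
$$
\int_\Omega\phi^2D^\e\le C+C\sqrt\e\,\Big(\int_\Omega\phi^2D^\e\Big)^{1/2}.
$$
Choosing $\phi=1$ on $\Omega_\delta$ proves the first two assertions.

For a pair \eqref{Q}, put $(A,B)=e^{\lambda\theta}(a,b)$. By \eqref{ab},
$$
\nabla A=\lambda(A\nabla\theta+mB\nabla t),\qquad
\rho\nabla(B/\rho)=\lambda(B\nabla\theta+A\nabla t).
$$
Hence \eqref{divQ} and \eqref{visc} yield
\begin{align*}
\dv Q={}&-\dv\big(\e\sigma_1A\nabla\theta+\e\sigma_2M^2B\nabla t\big)\\
&+\lambda\big(AD^\e+\e B(\sigma_1m+\sigma_2M^2)\nabla t\cdot\nabla\theta\big).
\end{align*}
By Lemma \ref{upper}, $A$ and $MB$ are bounded; also $|m|\le CM^2$. So the
field in the first line is at most $C\sqrt{\e D^\e}$ and tends to zero in
$L^2(\Omega_\delta)$. The second line is at most $CD^\e$ in absolute value.
As $Q$ is bounded, Murat's lemma applies. For $w^\perp$ and $\rho w$, we
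have $\lambda=0$ and the second line is absent, so $R_1,R_2\to0$.
\end{proof}

\section{Convergence to an Entropy Solution}

We recall two standard facts \cite{Mu78,Tartar}, for a bounded open set
$U\subset\R^2$. First, a sequence of measurable maps $z^\e:U\to\K$ has a
subsequence with a Young measure, that is, a family of probability
measures $\nu_{x,y}$ such that
$f(z^\e)\rightharpoonup\langle\nu_{x,y},f\rangle$ weak-star for all
$f\in C(\K)$. If almost all $\nu_{x,y}$ are Dirac masses, the subsequence
converges in measure. Second, the div-curl lemma: if
$X^\e\rightharpoonup X$ and $Y^\e\rightharpoonup Y$ weak-star in
$L^\infty(U;\R^2)$, and their divergences are precompact in
$H^{-1}_{loc}(U)$, then $X^\e\wedge Y^\e\rightharpoonup X\wedge Y$.

\begin{theorem}\label{main}
Let $1\le\gamma<3$ and $q_\infty<q_{cav}$. Let $w^\e$, $\e\to0$, be
classical solutions of \eqref{visc}--\eqref{bc} that satisfy \eqref{hyp}.
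\begin{enumerate}
\item[\rm(i)] Every Young measure generated by a subsequence of $w^\e$ is,
at almost every point of $\Omega$, a Dirac mass at a nonzero velocity.
\item[\rm(ii)] A subsequence of $(w^\e,\theta^\e)$ converges almost
everywhere, and in $L^p(\Omega)$ for all $p<\infty$, to an entropy solution
$w$ and its angle $\theta$.
\item[\rm(iii)] On the obstacle, $\rho w\cdot\n\ge0$ as a normal trace in the
sense of \cite{CF}; that is,
\begin{equation}\label{wall}
-\int_\Omega\rho w\cdot\nabla\phi\ge0\qquad\text{for }
0\le\phi\in C_c^\infty(\R^2\setminus\partial\Omega_2).
\end{equation}
The far field condition holds in the form of the boundary entropy
inequality {\rm(}cf.\ \cite{DL}{\rm)}
\begin{equation}\label{far}
-\int_\Omega Q^*\cdot\nabla\phi\ge0\qquad\text{for }
0\le\phi\in C_c^\infty(\R^2\setminus\overline{\partial\Omega_1}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
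From any subsequence, a diagonal argument extracts another along which
$(t^\e,\theta^\e)$ has a Young measure $\nu_{x,y}$ on every
$\Omega_\delta$. Fix $\delta$. By Proposition \ref{diss} and the div-curl
lemma, $\nu_{x,y}$ satisfies the identity in \eqref{comm} almost everywhere
in $\Omega_\delta$, for any two given linear combinations of real pairs
\eqref{Q}. Countably many such combinations are dense in $\E$, so
\eqref{comm} holds on all of $\E$ outside a single null set. By Theorem
\ref{reduction}, $\nu_{x,y}$ is a Dirac mass almost everywhere.

Along a further subsequence, $(t^\e,\theta^\e)$ therefore converges almost
everywhere in $\Omega$, and the limit has $q\ge\alpha(\delta)$ in
$\Omega_\delta$. This proves (i). The functions $w^\e$ and $\theta^\e$ are
uniformly bounded by Section 3, so they converge in $L^p(\Omega)$. Since
$R_1,R_2\to0$, the limit satisfies $\curl w=\dv(\rho w)=0$. Since
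$D^\e\ge0$ and $G^\e\to0$, identity \eqref{energy} gives \eqref{far}, and in
particular $\dv Q^*\ge0$ in $\Omega$. This proves (ii).

It remains to prove \eqref{wall}. The functions
$\Sigma^\e=\int_1^{\rho^\e}\sigma_2\,d\rho$ are uniformly bounded. The field
$F^\e=\rho^\e w^\e-\e\nabla\Sigma^\e$ is divergence free, and \eqref{bc}
gives
$$
F^\e\cdot\n=\rho^\e w^\e\cdot\n+|\rho^\e w^\e\cdot\n|\ge0
\qquad\text{on }\partial\Omega_1 .
$$
For $\phi$ as in \eqref{wall}, it follows that
$-\int_\Omega F^\e\cdot\nabla\phi\ge0$, that is,
$$
-\int_\Omega\rho^\e w^\e\cdot\nabla\phi
\ge-\e\int_\Omega\nabla\Sigma^\e\cdot\nabla\phi
=\e\int_\Omega\Sigma^\e\Delta\phi
+\e\int_{\partial\Omega}\Sigma^\e\,\nabla\phi\cdot\n=O(\e).
$$
Letting $\e\to0$ completes the proof.
\end{proof}

\begin{remark}
Inequality \eqref{wall} is the condition written as $(u,v)\cdot\n\ge0$ in
\cite{CSW}, where it is likewise obtained from the weak form of the mass
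equation. The normalization $v_\infty=0$ made there is not needed.
\end{remark}

\begin{remark}\label{angle}
No argument confined to the interior can dispense with a condition on the
angle. For a large constant $C$, solve
$$
\frac{dt}{d\xi}=-\frac{\sigma_1q}{\sigma_2M^2(C+q\xi)},\qquad t(0)=0,
\qquad -1\le\xi\le1 .
$$
Put $t=t(\sin\theta)$, and let $\theta(x)$ solve
$\e\sigma_1\theta_x=C+q\sin\theta$. Then $\e\sigma_2\rho_x=\rho u$, so
\eqref{visc} holds. The speed stays near $q_{cr}$, but $w^\e$ is a
nonconstant periodic function of $x/\e$ and has no strongly convergent
subsequence. These solutions do not satisfy \eqref{bc}, and we do not know
whether \eqref{bc} implies the angle bound in \eqref{hyp}.
\end{remark}

\end{document}
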